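\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Milnor fibers and symplectic fillings with four ends]{Milnor fibers and symplectic fillings of rational surface singularities with four ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14B07, 53D35}
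\keywords{Milnor fiber, rational surface singularity, symplectic filling}

\begin{abstract}
Let $(X,0)$ be a rational surface singularity with reduced fundamental cycle whose resolution graph has at most four ends. We prove that every minimal symplectic filling of its link is diffeomorphic to a Milnor fiber of $(X,0)$, provided that the curves lying strictly between two nodes, if there are any, are $(-2)$-curves. The arms, the weights of the nodes and the analytic type are arbitrary. This carries the correspondence of Park--Park--Shin--Urz\'ua for quotient singularities over to singularities that need not be weighted homogeneous. We also obtain the correspondence for many graphs with other chains between the nodes, and for the rational log canonical singularities with reduced fundamental cycle, apart from one explicit kind of filling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

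Park--Park--Shin--Urz\'ua~\cite{PPSU} prove that the Milnor fibers and the minimal symplectic fillings of a quotient surface singularity are the same smooth manifolds. Their construction of smoothings starts from a list of the fillings and uses the $\mathbb{C}^*$-action on the singularity. We prove the same correspondence for a class of singularities in which, in general, neither is available. The list is replaced by the Riemann existence theorem (Section~\ref{sec:cross}), and the $\mathbb{C}^*$-action by a degeneration of branched coverings (Section~\ref{sec:main}).

\subsection{Milnor fibers and symplectic fillings}

Let $(X,0)$ be a normal surface singularity. The complex tangencies define a contact structure on its link $L$, and a \emph{symplectic filling} of $(X,0)$ means a strong symplectic filling of this contact manifold. The Milnor fiber of a smoothing of $(X,0)$ is a Stein filling, hence a minimal one. The problem is to decide when the converse holds. All diffeomorphisms below preserve orientation.

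The converse holds for cyclic quotient singularities by Lisca~\cite{Lisca} and N\'emethi--Popescu-Pampu~\cite{NPP}. It holds for all quotient singularities by \cite{PPSU}, which builds on Bhupal--Ono~\cite{BO}. For a star-shaped graph with $n$ arms and central weight $b$, the fillings are studied by Starkston~\cite{Starkston} and Choi--Park~\cite{CP1,CP2} when $b\ge n+1$. It is shown in \cite{CP2} that all of them are Milnor fibers when $b\ge n+3$. Plamenevskaya--Starkston~\cite{PS} obtain the converse for certain singularities associated with pencils of lines. They also prove that the minimal filling is unique when the fundamental cycle is reduced and all weights are at least $5$. This is the only earlier result we know that gives the converse for rational graphs with more than one node.

The converse fails in general, even for rational singularities with reduced fundamental cycle. Star-shaped counterexamples with at least eleven arms are given in \cite{PS} and in Baykur--N\'emethi--Plamenevskaya~\cite{BNP}. Beke--Plamenevskaya--Starkston~\cite{BPS} find unexpected fillings for rational singularities that are not weighted homogeneous.

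\subsection{Graphs with at most four ends}

Let $\Gamma$ be the dual graph of the minimal resolution of $(X,0)$. An \emph{end} is a vertex of valence one, and a \emph{node} is a vertex of valence at least three. A tree with at most four ends is a chain, a star with three or four arms, or a tree with two nodes that carry two arms each. In the last case we call the path $v_0,v_1,\dotsc,v_k$ from one node to the other the \emph{bridge}.

\begin{maintheorem}[Theorem~\ref{thm:main}]
Let $(X,0)$ be a rational surface singularity with reduced fundamental cycle such that $\Gamma$ has at most four ends. If $\Gamma$ has two nodes, assume that $v_1,\dotsc,v_{k-1}$ are $(-2)$-curves. Then every minimal symplectic filling of $(X,0)$ is diffeomorphic to the Milnor fiber of a smoothing of $(X,0)$.
\end{maintheorem}

The theorem contains the result of \cite{PPSU} for all quotient singularities with reduced fundamental cycle, that is, for all but the non-cyclic ones with central weight $2$. Its main case is that of two nodes, where $(X,0)$ is not weighted homogeneous.

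We outline the proof. We place $(X,0)$ in a fiber of a ruled surface over a disc, with one section for each arm. Each section carries a vertical chain of curves, its \emph{tail}, which records the weights of the arm. Thus at most four sections are needed, however large the multiplicity of $(X,0)$ is. A minimal filling becomes the complement of the sections and tails in another ruled surface, which is holomorphic only near its singular fibers. The cross-ratio of the sections is a smooth map from the disc to $\CP^1$. We deform it to a holomorphic map, and degenerate that map to the cross-ratio belonging to $(X,0)$. Finally we lift this degeneration to a smoothing of $(X,0)$ by writing down a basis of its coordinate ring.

Several ingredients have a history. The use of McDuff's theorem after closing up a filling follows \cite{Lisca,BO,Starkston}. Singularities in fibers of ruled surfaces appear in de Jong--van Straten~\cite{dJvS}, in \cite{PS} and in Beke--Plamenevskaya~\cite{BP}. The topological part of Section~\ref{sec:cross} is a variant of the theorem of Edmonds~\cite{Edmonds} on deforming maps to branched coverings. We prove it with dessins, in the way that Orevkov~\cite{Orevkov} and Degtyarev~\cite{Degtyarev} treat trigonal curves. Filtering functions by their order of pole is the idea behind the construction of Pinkham~\cite{Pinkham}.

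\subsection{Arbitrary bridges}

Main Theorem~1 also has consequences when the bridge contains other curves. Write $-b_v$ for the self-intersection number of a vertex $v$.

\begin{maintheorem}[Theorem~\ref{thm:bridge}]
Let $(X,0)$ be a rational surface singularity with reduced fundamental cycle such that $\Gamma$ has four ends and two nodes. Assume that the two arms at one of the nodes consist of $(-2)$-curves. A minimal symplectic filling $W$ is diffeomorphic to a Milnor fiber of $(X,0)$ in each of the following cases:
\begin{enumerate}
\item $\sum_{j=0}^{k}(b_{v_j}-3)\ge 5$;
\item each of the four arms is a single $(-2)$-curve, and $2c_1(W)\neq 0$.
\end{enumerate}
\end{maintheorem}

The singularities in (2) are quotient cusps. Quotient singularities are the log terminal ones, and Corollary~\ref{cor:lc} records what the two theorems give for log canonical singularities.

One would like to remove the condition on the bridge from Main Theorem~1 altogether. We can neither prove nor disprove that statement; see Remark~\ref{rem:open}.

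\subsection*{Organization}

Section~\ref{sec:general} collects known facts. In Section~\ref{sec:ruled} we introduce ruled pairs and attach one to $(X,0)$, and in Section~\ref{sec:fillings} we attach one to each minimal filling. Section~\ref{sec:cross} treats the cross-ratio. Main Theorem~1 is proved in Section~\ref{sec:main}, and Main Theorem~2 in Section~\ref{sec:applications}.

\section{Generalities on rational singularities and ruled surfaces}
\label{sec:general}

Throughout, $(X,0)$ is rational with reduced fundamental cycle. Equivalently, $\Gamma$ is a negative definite tree of smooth rational curves in which each weight $b_v$ is at least the valence of $v$. We also write $\Gamma$ for the exceptional curve.

\subsection{Planar Lefschetz fibrations}

Attach new leaves to each vertex $v$ of $\Gamma$ until its valence is $b_v$. Call the resulting tree $\widehat\Gamma$, and choose one of its leaves as the root. The following proposition summarizes de Jong--van Straten~\cite[Theorem~4.4, Lemma~4.7]{dJvS}, Plamenevskaya--Starkston~\cite[Theorems~1.3--1.5, \S2, \S4]{PS} and Wendl~\cite{Wendl}.

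\begin{proposition}\label{prop:planar}
\hfill
\begin{enumerate}
\item The singularity $(X,0)$ is defined by a plane curve germ with one smooth branch for each leaf other than the root, decorated by the distance from that leaf to the root. The smoothings of $(X,0)$ are given by the \emph{picture deformations}. These deform the branches to discs that meet transversally, with marked points that include all intersection points. The number of marked points on a branch is its decoration.
\item The contact link has a planar open book whose binding components are indexed by the leaves. Its monodromy is a product of right Dehn twists along disjoint curves, one for each edge of $\widehat\Gamma$. Each curve divides the leaves as its edge does.
\item The Milnor fiber of a picture deformation is a Lefschetz fibration inducing this open book. It has one vanishing cycle for each marked point, enclosing the leaves whose branches pass through that point.
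\item Every positive factorization of the monodromy along homologically non-trivial curves defines a Stein filling. Every minimal symplectic filling is deformation equivalent to one of these.
\end{enumerate}
\end{proposition}

By (4) and the adjunction inequality for Stein surfaces (Lisca--Mati\'c~\cite{LM}), a minimal filling contains no smoothly embedded sphere of square $-1$. This is all we need from Proposition~\ref{prop:planar} before Section~\ref{sec:applications}.

\subsection{Singular fibers and Puiseux series}\label{sub:puiseux}

We refer to Favre--Jonsson~\cite[Chapters~4 and~6]{FJ} for the following facts. Blow up $(\mathbb{C},0)\times\CP^1$, with coordinates $(\xi,y)$, repeatedly over points of $\{\xi=0,\ y\ne\infty\}$. Each component $E$ of the resulting fiber corresponds to a conjugacy class of balls
\[
\{\varphi : \ord(\varphi-\varphi_E)\ge\rho_E\},\qquad \rho_E\in\mathbb{Q}_{\ge0},
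\]
of Puiseux series in $\xi$. Inclusion of balls gives the order on the dual graph, rooted at the original fiber. If $P=\prod_a(y-\varphi_a)$ is a monic polynomial with holomorphic coefficients, then
\begin{equation}\label{eq:val}
\frac{\ord_E P}{\ord_E\xi}=\sum_a\min\{\rho_E,\ord(\varphi_a-\varphi_E)\}.
\end{equation}
The weighted dual graph is determined by the numbers $\rho_E$ and the orders of contact among the conjugates of the centers $\varphi_E$.

Let $y=f(\xi)$ be a section. The components whose balls contain $f$ form the path from the original fiber to the proper transform of the section. They arise by blowing up only nodes of the total transform of $\{\xi\,(y-f)=0\}$.

\section{Ruled pairs and compactifying divisors}
\label{sec:ruled}

Let $\Delta$ be a closed disc about $0\in\mathbb{C}$ with coordinate $x$, and let $n\in\{3,4\}$.

\begin{definition}
A \emph{ruled pair} $(Z,D)$ consists of a smooth map $\pi\colon Z\to\Delta$ from a compact $4$-manifold and a disjoint union $D=\bigsqcup_{i=1}^n(S_i\cup T_i)\subset Z$, with the following properties.
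\begin{enumerate}[(i)]
\item Away from finitely many singular fibers over interior points, $\pi$ is a smooth bundle of Riemann spheres. Near each singular fiber, $Z$ is a complex surface and $\pi$ is holomorphic.
\item Each $S_i$ is a section, holomorphic near the singular fibers.
\item The \emph{tail} $T_i$ is a possibly empty chain of components of one fiber, with self-intersection numbers at most $-2$. It meets $S_i$ on its first curve.
\end{enumerate}
We call $D$ the \emph{compactifying divisor}, and the complement $Z-\nu(D)$ of a regular neighborhood the \emph{exterior}. The pair is \emph{minimal} if every component of a singular fiber that is not in $D$ is a $(-1)$-curve meeting $D$. The \emph{type} of a singular fiber is its weighted dual graph, together with the positions of the sections and tails.
\end{definition}

Fix $i$. Contracting all fiber components that miss $S_i$ gives $\Delta\times\CP^1$. We take a fiber coordinate $y_i$ on it, holomorphic near the contracted fibers, such that $S_i=\{y_i=\infty\}$. The other sections become graphs $y_i=f_{ij}(x)$, and we normalize one of the $f_{ij}$, with $j$ fixed once and for all, to be zero. Then $y_i$ is determined by a trivialization of the normal bundle of $S_i$. The orders of contact among the $f_{ij}$ at a singular fiber are determined by its type.

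If $n=4$, the \emph{cross-ratio} of the pair is
\[
\lambda=\frac{f_{42}-f_{41}}{f_{43}-f_{41}}\colon\Delta\to\CP^1.
\]
For each $i$, the quotient of the two non-zero functions $f_{ij}$ is a fixed M\"obius transform of $\lambda$.

\begin{definition}
Put $\mathbb{M}=\CP^1-\{0,1,\infty\}$. A smooth map $\lambda$ from a disc or a sphere to $\CP^1$ is \emph{admissible} if $\Sigma(\lambda)=\lambda^{-1}\{0,1,\infty\}$ is a finite set of interior points near which $\lambda$ is holomorphic. Two such maps $\lambda$, $\lambda'$ are \emph{equivalent} if there is a diffeomorphism $h$ of their domains with $h(\Sigma(\lambda))=\Sigma(\lambda')$ such that $\lambda$ and $\lambda'\circ h$ are freely homotopic as maps from the complement of $\Sigma(\lambda)$ to $\mathbb{M}$.
\end{definition}

The cross-ratio of a ruled pair is admissible.

\subsection{Minimal ruled pairs}

The \emph{skeleton} of a singular fiber is the smallest connected union of components that meets all the sections. The connected components of the union of the remaining curves are the \emph{twigs}.

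\begin{lemma}\label{lem:skeleton}
The twigs of a ruled pair can be blown down to smooth points of the skeleta that lie on no section. In a minimal pair, every twig is attached to a tail $T_i$ and contains no curve of another tail.
\end{lemma}

\begin{proof}
By Subsection~\ref{sub:puiseux}, the skeleton is produced by blow-ups that create no other component. This proves the first assertion.

Let the pair be minimal. Suppose that a skeleton is a single curve. It meets all sections, so it is not in $D$. Since every tail starts on a skeleton, this fiber contains no tail. Any other component then misses $D$, which is impossible.

So every skeleton is reducible, and its components have negative square after the twigs are blown down. A component carrying a twig therefore has square at most $-2$ in $Z$, and it belongs to a tail. Another tail is connected and starts on the skeleton, so it cannot enter this twig.
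\end{proof}

\begin{lemma}\label{lem:diffeo}
Let $(Z,D)$ and $(Z',D')$ be ruled pairs, and let $h$ be a diffeomorphism of the bases that matches their singular fibers and the types of these fibers. If $n=4$, assume that $h$ is an equivalence of the cross-ratios. Then the pairs are diffeomorphic, by a map that preserves the rulings and the complex structures of the fibers over the boundary.
\end{lemma}

\begin{proof}
Isotope $h$ to be holomorphic near the singular values $x_p$, and use it to identify the bases.

If $n=4$, choose a homotopy $\lambda^s$ between the cross-ratios. The surface $\mathbb{M}$ is aspherical, and the centralizer of a non-trivial peripheral element of $\pi_1(\mathbb{M})$ is its peripheral subgroup. Hence the space of loops freely homotopic to an $m$-fold loop about a puncture is homotopy equivalent to its subspace of loops $c\,\xi^m$, where $c\neq0$ is small and $|\xi|=1$. We may therefore take each $\lambda^s$ to be holomorphic near all the $x_p$, with constant multiplicities over $0,1,\infty$.

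Choose a non-zero function $f_{1j}$. Its versions for $Z$ and $Z'$ differ by a nowhere vanishing factor, which has a logarithm. So they are joined by a path of functions that have the same zeros and are holomorphic near the $x_p$. If $n=4$, this path and $\lambda^s$ determine a path for the other non-zero function. All orders of contact are constant along the path, so the blow-ups producing the skeleta can be made in the family.

Each remaining center of blow-up is either a prescribed node or an arbitrary point of a Zariski open subset of a prescribed curve. The space of such choices is connected. Thus the two pairs lie in one smooth family over an interval.
\end{proof}

\subsection{Functions with poles on the compactifying divisor}

Let $(Z,D)$ be a ruled pair that is holomorphic everywhere. Let $\cA(Z)$ be the sheaf of $\cO_\Delta$-algebras of meromorphic functions on $Z$ that are regular off $D$.

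Suppose that $T_i$ lies over $x_i$, and that its weights, read from $S_i$, give the Hirzebruch--Jung continued fraction $\alpha_i/p_i$ in lowest terms. Put $q_i=p_i/\alpha_i$. If $T_i$ is empty, put $\alpha_i=1$ and $q_i=0$. For $d\ge1$, a \emph{basic function of type $(i,d)$} is a function
\[
F_{i,d}=(x-x_i)^{-\lfloor dq_i\rfloor}P_{i,d}(x,y_i)
\]
with no poles outside $S_i\cup T_i$, where $P_{i,d}$ is a monic polynomial of degree $d$ in $y_i$ with holomorphic coefficients. If $T_i$ is empty, then $y_i^d$ is basic. In general $F_{i,d}F_{i,\alpha_i}$ is basic of type $(i,d+\alpha_i)$.

\begin{lemma}\label{lem:basis}
Basic functions of type $(i,d)$ exist over a neighborhood of $x_i$. Moreover, $1$ together with one basic function of each type is a basis of $\cA(Z)$ over any open set on which these functions are defined.
\end{lemma}

\begin{proof}
Contract $T_i$ to a cyclic quotient singularity. On the contracted surface, consider the exact sequences
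\[
0\to\cO((d-1)S_i)\to\cO(dS_i)\to\mathcal{Q}_d\to0 .
\]
Here $\mathcal{Q}_d$ is a line bundle on $S_i$. The pull-back of $S_i$ to $Z$ has coefficient $q_i$ on the first curve of $T_i$. So a section of $\cO(dS_i)$ has a pole of order at most $\lfloor dq_i\rfloor$ along that curve. Near the singular point the surface is toric, with $S_i$ an invariant curve, and a monomial with a pole of order $d$ on $S_i$ attains this bound. Hence $\mathcal{Q}_d$ is generated by $(x-x_i)^{-\lfloor dq_i\rfloor}y_i^d$.

We have $R^1\pi_*\cO=0$, and so $R^1\pi_*\cO(dS_i)=0$ for all $d\geq0$ by induction. The generator of $\mathcal{Q}_d$ therefore lifts to $\pi_*\cO(dS_i)$, and a lift is a basic function.

Given a section of $\cA(Z)$, we can remove its poles along all the $S_i$ by subtracting unique holomorphic multiples of basic functions. What remains has no poles along the tails, since these contract to normal points. So it is a function of $x$.
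\end{proof}

\subsection{The ruled pair of a singularity}

From now until the end of Section~\ref{sec:main}, $(X,0)$ satisfies the hypotheses of Main Theorem~1, and $\Gamma$ has $n\in\{3,4\}$ arms. If there are two nodes, the arms $1$ and $2$ share a node. If there is one node, we put $k=0$.

\begin{proposition}\label{prop:Y}
Over a small disc there is a holomorphic ruled pair $(Y,D)$, with its only singular fiber over $0$, that has the following properties.
\begin{enumerate}
\item The singular fiber consists of $\Gamma$, the tails, and curves $G_1,\dotsc,G_n$, where $G_i$ joins the end of the $i$-th arm to $S_i\cup T_i$. The curve $\Gamma$ misses $D$, and contracting it gives $(X,0)$.
\item If $n=4$, the cross-ratio $\lambda_0$ of $Y$ has a zero of order $k$ at $0$ when $k\geq1$, and $\lambda_0(0)\in\mathbb{M}$ when $k=0$.
\item The function $x^{-\lfloor dq_i\rfloor}\prod_{j\ne i}(y_i-f^Y_{ij})^{d_j}$ is basic whenever $d_j\ge0$ and $\sum d_j=d$. Here $f^Y_{ij}$ denotes the function $f_{ij}$ of $Y$.
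\end{enumerate}
\end{proposition}

\begin{proof}
Choose integers $e_i\ge1$ whose sum over the arms at a node $v$ is $b_v$ if there is one node, and $b_v-1$ if there are two. This is possible because $b_v$ is at least the valence of $v$.

Let the $i$-th arm have weights $b_1,\dotsc,b_r$, read from the node. Define
\[
w_0=(1,0),\qquad w_1=(e_i,1),\qquad w_{j+1}=b_jw_j-w_{j-1},
\]
and write $w_{r+1}=(\alpha,\beta)$. The vectors $w_1,\dotsc,w_{r+1}$ lie in the open first quadrant and have increasing slopes. Add the minimal regular subdivision of the cone spanned by $(\alpha,\beta)$ and $(0,1)$. We obtain a toric modification of $\mathbb{C}^2$. Its exceptional chain consists of a copy of the arm, a curve $G_i$ with ray $(\alpha,\beta)$, and a chain $T_i$. It lowers the square of the curve with ray $w_0$ by $e_i$.

Plumb neighborhoods of $G_i$ and of the curves of $T_i$ onto the minimal resolution of $(X,0)$, at the end of each arm. Let $S_i$ be a disc transverse to the last curve added. Each extended arm blows down to a smooth point. There remains either one curve of square $0$ or a chain of $k+1$ curves with weights $1,2,\dotsc,2,1$. So the configuration is a fiber of a ruled surface $Y$ over a disc, and the $S_i$ are sections. This gives (1) and (2).

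For (3), use the toric coordinates $(x,z)$ on the $i$-th extended arm. Here $z$ is a fiber coordinate of the $\CP^1$-bundle in which the node of this arm survives, with $z=0$ on $S_i$ and $z=\infty$ on the section $\{y_i=0\}$. The curve meeting $S_i$ has ray $(1,s)$, where $s=\lceil\beta/\alpha\rceil\ge1$. Hence we may take $y_i=x^s/z$, and $q_i=s-\beta/\alpha$.

It follows that $\ord_Ey_i\ge q_i\ord_Ex$ when $E$ is $G_i$ or lies on the $i$-th arm. The same holds for all other components $E\not\subset T_i$ of the fiber, because $1/z$ is regular along them. Since $1/z$ is also regular along $S_j$ for $j\neq i$, we have $f^Y_{ij}(0)=0$. Therefore $\ord_E(y_i-f^Y_{ij})\ge q_i\ord_Ex$ for every $E\not\subset T_i$, and (3) follows.
\end{proof}

By (1), the exterior of $(Y,D)$ is a regular neighborhood of $\Gamma$. It is therefore the union of the resolution of a Milnor ball of $(X,0)$ and a collar; see Durfee~\cite{Durfee}.

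\section{Minimal symplectic fillings as complements of compactifying divisors}
\label{sec:fillings}

\begin{proposition}\label{prop:Z}
Every minimal symplectic filling $W$ of $(X,0)$ is diffeomorphic to the exterior of a minimal ruled pair $(Z,D)$ with the following properties. Its tails have the same weights as those of $(Y,D)$, and $f_{ij}=f^Y_{ij}$ near $\partial\Delta$.
\end{proposition}

\begin{proof}
Extend $Y$ to a blow-up of $\CP^1\times\CP^1$, without extending the sections. Contracting $\Gamma$ gives a projective surface (Artin~\cite{Artin}), which we equip with the Fubini--Study form. Remove a small Milnor ball. Glue in a rescaled copy of $W$, enlarged by a piece of the symplectization of $L$, and call this piece $W$ again. We obtain a closed symplectic manifold $\overline Z$ containing $D$.

Let $F$ be a fiber over a point outside $\Delta$. By McDuff~\cite{McDuff}, $\overline Z$ is a blow-up of an $S^2$-bundle with fiber $F$. So $b_2^+=1$, the class of $F$ is primitive, and $F^\perp$ is spanned by $F$ and by exceptional classes. A class in $F^\perp$ has negative square unless it is a multiple of $F$. Moreover, for any tame almost complex structure, every exceptional class is represented by a stable rational curve, and a stable rational curve in the class $F$ passes through every point. See Wendl~\cite{WendlBook} for these facts.

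\medskip
\textit{Step~1: The reducible curves.}
Choose a tame $J$ that is the given complex structure outside a small neighborhood of $W$, and is generic inside it. Since $F$ is $J$-holomorphic of square zero, every component of a stable curve with class in $F^\perp$ again lies in $F^\perp$. By positivity of intersections, an irreducible $J$-curve in $F^\perp$ is a component of any stable curve in the class $F$ that it meets.

Consequently the reducible curves in the class $F$ are pairwise disjoint, and their components have negative square. They are finite in number, they contain the tails, and their components span $F^\perp$ together with $F$.

Let $E$ be one of these components. If $E$ misses the region where $J$ is generic, it is a component of the singular fiber of $Y$ that is disjoint from $\Gamma$. So it lies in a tail. Otherwise $c_1(E)\ge1$ by transversality, and the adjunction formula shows that $E$ is an embedded $(-1)$-sphere. Two such spheres $E$, $E'$ meet at most once, and transversally, because $(E+E')^2\le0$.

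\medskip
\textit{Step~2: The ruling.}
We make $J$ integrable near the reducible curves, keeping them holomorphic and making no change near $D$. Near a point where two $(-1)$-spheres meet, use the complex structure of a chart in which they are the holomorphically parametrized axes. Along each $(-1)$-sphere $E$, extend the integrable structures already present by identifying a tubular neighborhood with the holomorphic normal bundle. This can be done so that the new structure agrees with $J$ on $T\overline Z|_E$. An interpolation in a thin neighborhood is then tame.

Each reducible curve is now a divisor on a complex surface that is orthogonal to its components and has canonical degree $-2$. Contracting $(-1)$-curves in it repeatedly, we arrive at a smooth rational curve of square zero. So it is a fiber of a holomorphic ruling of a neighborhood \cite[Chapter~V.4]{BHPV}. No new reducible curve has appeared, since its components would be negative and orthogonal to $F^\perp$. The remaining curves in the class $F$ are embedded spheres. By automatic transversality they form a smooth fibration of the complement of the reducible ones \cite{WendlBook}.

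Near $\partial\Delta$ and outside $\Delta$ these spheres are the original fibers. Let $Z\subset\overline Z$ be the part bounded by the fibers over $\partial\Delta$ that contains $W$. Every fiber in $Z$ has intersection number one with each $S_i$. So the $S_i$ are sections, and projection to $S_1\cong\Delta$ makes $(Z,D)$ a ruled pair. The normal bundle of $S_i$ is the same in $Y$ and in $Z$. Using the same trivialization for both gives $f_{ij}=f^Y_{ij}$ near $\partial\Delta$.

Finally, the exterior of $(Z,D)$ is $W$ with a collar attached. It contains no sphere of square $-1$, so the pair is minimal.
\end{proof}

\section{Degenerations of cross-ratios}
\label{sec:cross}

In this section $n=4$, and $\lambda_0$ is as in Proposition~\ref{prop:Y}. Let $\gamma$ be the real interval $[1,\infty]$ in $\CP^1$, and let $U=\CP^1-\gamma$. Fix a biholomorphism $\zeta$ from $U$ to the unit disc with $\zeta(0)=0$. We take $\Delta$ so small that $\lambda_0(\Delta)\subset\mathbb{M}$ if $k=0$. If $k\ge1$, we take it so small that $\zeta\circ\lambda_0=u_0^k$ for a coordinate $u_0$ on $\Delta$.

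\begin{proposition}\label{prop:cross}
Let $\lambda\colon\Delta\to\CP^1$ be an admissible map that equals $\lambda_0$ near $\partial\Delta$. After shrinking $\Delta$, there is a meromorphic function $\Lambda(x,t)$, defined for $x\in\Delta$ and small $t$, with the following properties:
\begin{enumerate}
\item $\Lambda$ is holomorphic near $(x,0)$ for $x\ne0$, and $\Lambda(x,0)=\lambda_0(x)$;
\item for small $t\ne0$, the map $\Lambda(\cdot,t)$ is admissible and equivalent to $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $k=0$, the boundary loop is null-homotopic in $\mathbb{M}$, and we extend $\lambda$ to a sphere without adding points to $\Sigma(\lambda)$. So we consider admissible maps of two kinds: maps on a sphere, and maps on a disc whose boundary loop lies in $U-\{0\}$ and has degree $k\ge1$. Call such a map \emph{clean} if it is transverse to the interior of $\gamma$ and the preimage of that interior contains no circle.

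\medskip
\textit{Step~1: A clean map is equivalent to a branched covering or to a constant.}
Consider the graph $\lambda^{-1}(\gamma)$. The coorientation of $\gamma$ orients its edges away from the points over $1$ and toward the points over $\infty$. After a homotopy, each edge maps homeomorphically onto $\gamma$.

Cut the domain along the graph, and let $\Phi$ be one of the pieces. It is a planar surface, and $\zeta\circ\lambda$ maps it to the closed unit disc. The boundary circles that come from the graph cover the unit circle with positive degrees $d_1,\dotsc,d_s$. If $\Phi$ contains $\partial\Delta$, this is one more boundary circle, of degree $d_0=k$. The multiplicities of the zeros in $\Phi$ are positive, and their sum is $\sum d_i$. If $\Phi$ has no boundary, then $\Sigma(\lambda)$ is empty and $\lambda$ is null-homotopic in $\mathbb{M}$.

Otherwise choose a rational function $g$ whose zeros have these multiplicities and whose poles $\infty_i$ have the orders $d_i$. For large $R$ there is a diffeomorphism $\Phi\to\{|g|\le R\}$ that matches the zeros and the boundary circles. We can choose it so that $\zeta\circ\lambda$ and $g/R$ agree on the circles $1,\dotsc,s$.

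The quotient of these two maps has degree zero on every loop that misses the zeros. So it has a logarithm, which takes a constant value in $2\pi\sqrt{-1}\,\mathbb{Z}$ on each of the $s$ circles. Twisting the diffeomorphism by $1/d_i$ of a turn in a collar of the $i$-th circle changes the $i$-th constant by $\pm2\pi\sqrt{-1}$. Hence we can make all the constants zero. The two maps are then homotopic relative to these circles, as maps from $\Phi$ minus the zeros to the punctured disc.

Doing this for every piece, we obtain a branched covering. It is holomorphic for the complex structure pulled back from $\CP^1$.

\medskip
\textit{Step~2: Every map is equivalent to a clean one.}
We use induction on the number of points of $\Sigma(\lambda)$. Make $\lambda$ transverse to the interior of $\gamma$, and let $\sigma$ be a circle in the preimage.

Suppose that $\sigma$ bounds a disc that misses $\Sigma(\lambda)$. Since $\pi_2(\mathbb{M})=0$, we can homotope $\lambda$ on this disc into $\gamma$ and then push it off $\gamma$. This lowers the number of circles.

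Suppose that it does not. Then both sides of $\sigma$ meet $\Sigma(\lambda)$. For the side containing $\partial\Delta$ this holds because the boundary loop is essential in $\mathbb{M}$, while $\lambda|_\sigma$ is not. Make $\lambda$ constant on $\sigma$ and collapse $\sigma$. We get a map $\lambda'$ on a sphere and a map $\lambda''$ of the same kind as $\lambda$, each with fewer points over $\{0,1,\infty\}$. By induction and Step~1, we may replace $\lambda'$ by a non-constant rational function and $\lambda''$ by a clean map. We may also assume that no critical value of $\lambda'$ lies in the interior of $\gamma$, so that $\lambda'$ is clean.

Now $\lambda$ is equivalent to a connected sum of $\lambda'$ and $\lambda''$ at points $p'$, $p''$, in which the neck follows a path in $\mathbb{M}$ from $\lambda'(p')$ to $\lambda''(p'')$. Move the points and the path slightly, so that the path avoids the critical values of $\lambda'$ and ends off $\gamma$. Lift the path by $\lambda'$, starting at $p'$, and slide $p'$ along the lift. The path becomes constant, and the resulting connected sum is clean.

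\medskip
\textit{Step~3: The case $k=0$.}
If $\lambda$ is equivalent to a constant, take $\Lambda=\lambda_0$. Otherwise the extended map is equivalent to a non-constant rational function $H$. We can move its critical values in $\mathbb{M}$ by an isotopy and pull back the complex structure again. So we may assume that $\lambda_0(0)$ is not a critical value.

Choose the coordinate on the domain so that $H(0)=\lambda_0(0)$ and $H(\infty)\in\mathbb{M}$. Write $\lambda_0=H\circ\phi$ with $\phi(0)=0$, and put
\[
\Lambda(x,t)=H\bigl(\phi(x)+t/x\bigr).
\]
Fix a large constant $C$. For small $t$, the function $\phi(x)+t/x$ is close to $t/x$ on $|x|\le C|t|$. It maps the rest of a small $\Delta$ into a small disc about $0$ that misses $\Sigma(H)$. So $\Lambda(\cdot,t)$ is equivalent to the restriction of $H$ to the complement of such a disc. Any two discs in the sphere that miss $\Sigma(H)$ are isotopic, so this restriction is equivalent to $\lambda$.

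\medskip
\textit{Step~4: The case $k\ge1$.}
Take the branched covering of Step~1. Let $\Phi=\{|g|\le R\}$ be the piece containing $\partial\Delta$. Its complement consists of $s$ discs. Close up the $i$-th disc by a disc with coordinate $u_i$, mapped to $U$ by $\zeta^{-1}(u_i^{d_i})$. We obtain Riemann spheres $B_1,\dotsc,B_s$ with holomorphic maps to $\CP^1$. Put $B_0=\Delta$, with the map $\lambda_0$ and the coordinate $u_0$.

Near $\infty_i$, choose a coordinate $z_i$ with $g=z_i^{-d_i}$. Attach $B_i$ to the domain of $g$ by identifying $u_i=0$ with $\infty_i$, for $i=0,\dotsc,s$. Let $N$ be a common multiple of the $d_i$, and smooth this nodal curve by the plumbing equations
\[
u_iz_i=t^{N/d_i}.
\]
On each neck we have $t^Ng=u_i^{d_i}$. So the maps on the $B_i$ and the map $\zeta^{-1}(t^Ng)$ glue to a holomorphic map $\Lambda$ from the total space to $\CP^1$. Multiply $u_1,\dotsc,u_s$ by suitable roots of unity. Then for $t>0$ we recover the branched covering of Step~1 with $R=t^{-N}$, up to a collar of the boundary. The fibers over small $t\ne0$ are therefore all equivalent to $\lambda$.

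The family is a product near $\partial B_0$. Close it up by a disc to a family of curves of genus zero, and resolve the singularities of the total space. The central fiber can be blown down to its reduced component containing $B_0$. This gives a trivial $\CP^1$-bundle. Hence there are coordinates $(x,t)$ near $B_0$ that extend the coordinate $x$ of $B_0$. In these coordinates $\Lambda$ is the required meromorphic function.
\end{proof}

\section{From minimal symplectic fillings to smoothings}
\label{sec:main}

Let $W$ be a minimal symplectic filling of $(X,0)$. Let $(Z,D)$ be the ruled pair of Proposition~\ref{prop:Z}, with singular fibers over the points $x_p$. We construct holomorphic ruled pairs $(Z_t,D)$ that are diffeomorphic to $(Z,D)$, and show that $Z_t-D$ degenerates to $(X,0)$. The parameter $t$ ranges over a small disc $\Delta'$.

\subsection{The sections}

If $n=4$, apply Proposition~\ref{prop:cross} to the cross-ratio of $Z$. After a finite base change, the points of $\Sigma(\Lambda(\cdot,t))$ are holomorphic functions $x_p(t)$ with $x_p(0)=0$. For the other singular fibers of $Z$, and for all of them if $n=3$, put $x_p(t)=c_pt$ with general constants $c_p$. For a given $t\ne0$, we may assume that the equivalence of cross-ratios takes $x_p$ to $x_p(t)$ for every $p$.

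Fix $i$. Choose a non-zero function $f_{ij}$ of $Z$, and let $\mu_p$ be its order at $x_p$. Comparing winding numbers on $\partial\Delta$ gives $\sum_p\mu_p=\ord_0f^Y_{ij}$. Define
\[
f_{ij}(x,t)=f^Y_{ij}(x)\prod_p\Bigl(\frac{x-x_p(t)}{x}\Bigr)^{\mu_p}.
\]
If $n=4$, define the other non-zero function by multiplying this one by the appropriate M\"obius transform of $\Lambda$. The result has no pole for $t\ne0$ and none along $t=0$, so it is holomorphic.

Thus all the $f_{ij}(x,t)$ are holomorphic on $\Delta\times\Delta'$, and $f_{ij}(x,0)=f^Y_{ij}(x)$. For $t\ne0$, their orders of contact at $x_p(t)$ are those of $Z$ at $x_p$, and their graphs meet nowhere else. The coordinates $y_i$ for different $i$ are related by the M\"obius transformations that match the sections. These have meromorphic coefficients in $(x,t)$.

For $t\neq0$ we can now perform the blow-ups that produce the skeleta of $Z$. It remains to produce the twigs.

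\subsection{The twigs}

By Lemma~\ref{lem:skeleton}, each twig belongs to one tail, so we may treat one non-empty tail $T_i$ at a time. Let it lie over $x_i$, and write $f_j$ for $f_{ij}$.

The germ of $Z$ along this fiber is holomorphic. By Lemma~\ref{lem:basis} it has basic functions $F_{i,d}$ for $1\le d\le\alpha_i$. Let $\Psi$ be the finite set of Puiseux series in $x-x_i$ consisting of
\begin{itemize}
\item the functions $f_j$,
\item the roots of the polynomials $P_{i,d}$, and
\item a center, with its conjugates, for each curve in a twig attached to $T_i$.
\end{itemize}
For $\varphi\in\Psi$, let $j=j(\varphi)$ be the least index that maximizes $\ord(\varphi-f_j)$, and write $\varphi=f_j+\psi$. Truncate all the series $\psi$ at one sufficiently high order. This changes neither the balls, nor the indices $j(\varphi)$, nor the numbers \eqref{eq:val}. For a large integer $N$, put
\[
\varphi^t=f_j(x,t)+t^N\psi\bigl(x-x_i(t)\bigr).
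\]

\begin{lemma}\label{lem:contact}
For large $N$ and small $t\ne0$, and for all $\varphi,\widetilde\varphi\in\Psi$, the order of $\varphi^t-\widetilde\varphi^{\,t}$ at $x_i(t)$ equals the order of $\varphi-\widetilde\varphi$ at $x_i$.
\end{lemma}

\begin{proof}
Write $\varphi=f_j+\psi$ and $\widetilde\varphi=f_l+\widetilde\psi$. The assertion is clear if $j=l$. Let $j\ne l$, and put $\mu=\ord(f_j-f_l)$. We claim that
\begin{equation}\label{eq:contact}
\ord(\varphi-\widetilde\varphi)=\min\{\mu,\ord(\psi-\widetilde\psi)\}.
\end{equation}
Otherwise $\ord(\psi-\widetilde\psi)=\mu<\ord(\varphi-\widetilde\varphi)$. Then one of $\psi$, $\widetilde\psi$, say $\psi$, has order at most $\mu$. By the choice of $j$, we get $\ord(\varphi-f_h)\le\mu$ for all $h$. Hence $\ord(\widetilde\varphi-f_h)=\ord(\varphi-f_h)$ for all $h$, which forces $j=l$. This proves \eqref{eq:contact}.

The leading coefficient of $f_j(x,t)-f_l(x,t)$ at $x_i(t)$ vanishes to finite order in $t$. If $N$ exceeds this order, that coefficient cannot cancel against $t^N(\psi-\widetilde\psi)$. So the right-hand side of \eqref{eq:contact} is also the order of $\varphi^t-\widetilde\varphi^{\,t}$.
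\end{proof}

We build the twigs attached to $T_i$ from the balls with centers $\varphi_E^t$ and the original numbers $\rho_E$. Doing so for every $i$, we obtain a holomorphic ruled pair $(Z_t,D)$ for each small $t\ne0$.

\begin{proposition}\label{prop:family}
The pair $(Z_t,D)$ is minimal and diffeomorphic to $(Z,D)$. There are functions
\[
F_{i,d}=(x-x_i(t))^{-\lfloor dq_i\rfloor}P_{i,d}(x,t,y_i)\qquad(1\le i\le n,\ d\ge1)
\]
that are basic on $Z_t$ for $t\neq0$ and basic on $Y$ for $t=0$. The coefficients of $P_{i,d}$ are holomorphic on $\Delta\times\Delta'$, and $F_{i,d+\alpha_i}=F_{i,d}F_{i,\alpha_i}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:contact}, the singular fibers of $Z_t$ have the same types as those of $Z$. So $Z_t$ is minimal, and Lemma~\ref{lem:diffeo} gives the diffeomorphism.

If $T_i$ is empty, take $F_{i,d}=y_i^d$. Otherwise, for $d\le\alpha_i$, replace each root $\varphi$ of the polynomial $P_{i,d}$ of $Z$ by $\varphi^t$. The set of roots is stable under conjugation and the $\psi$ are finite sums, so the coefficients are holomorphic. Define $F_{i,d}$ for larger $d$ by the stated recursion.

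Let $t\ne0$ and $d\le\alpha_i$. Apart from $S_i$, a pole of $F_{i,d}$ can only be a component of the fiber over $x_i(t)$. By \eqref{eq:val} and Lemma~\ref{lem:contact}, the orders of $F_{i,d}$ along the skeleton and along the twigs attached to $T_i$ are the same as on $Z$. Any other twig blows down to a point at which $F_{i,d}$ is regular. So $F_{i,d}$ is basic on $Z_t$.

For $t=0$ every root becomes one of the $f^Y_{ij}$, and Proposition~\ref{prop:Y}(3) applies.
\end{proof}

\subsection{The smoothing}

\begin{theorem}\label{thm:main}
Let $(X,0)$ be a rational surface singularity with reduced fundamental cycle such that $\Gamma$ has at most four ends. Assume that every vertex strictly between two nodes has weight $2$. Then every minimal symplectic filling $W$ of $(X,0)$ is diffeomorphic to the Milnor fiber of a smoothing of $(X,0)$.
\end{theorem}

\begin{proof}
If $\Gamma$ is a chain, this is the theorem of Lisca~\cite{Lisca} and N\'emethi--Popescu-Pampu~\cite{NPP}. Otherwise we use the family constructed above.

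\medskip
\textit{Step~1: The total space.}
Write $\cO=\cO_{\Delta\times\Delta'}$, and consider the free module
\[
\cA=\cO\cdot1\oplus\bigoplus_{i,d}\cO\cdot F_{i,d}.
\]
We claim that it is an algebra. By partial fractions in the fiber coordinate, a product of two basis elements is a finite combination of basis elements with meromorphic coefficients. These coefficients are regular at $(x,0)$ for $x\neq0$, because the sections are distinct there. They have no poles over $t\neq0$, by Lemma~\ref{lem:basis} applied to $Z_t$. So they are holomorphic off the origin, and hence everywhere.

The algebra $\cA$ is generated by the $F_{i,d}$ with $d\le\alpha_i$. Let $\mathcal{X}=\Spec\cA$ be its analytic spectrum. It is flat over $\Delta'$, since $\cA$ is free. By Lemma~\ref{lem:basis} and Proposition~\ref{prop:family}, its fiber over $t\ne0$ is $\Spec\cA(Z_t)$, and its fiber over $0$ is $\Spec\cA(Y)$.

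Contract the tails in $Z_t$. Since the pair is minimal, $S=\sum S_i$ then meets every fiber component, so it is relatively ample. Hence $\Spec\cA(Z_t)=Z_t-D$, which is smooth. On $Y$, the divisor $S$ becomes relatively ample after contracting the tails and $\Gamma$. Hence $\Spec\cA(Y)$ is $Y-D$ with $\Gamma$ contracted. Thus $\mathcal{X}\to\Delta'$ is a smoothing of $(X,0)$.

\medskip
\textit{Step~2: The Milnor fiber.}
We must check that no topology escapes to infinity as $t\to0$. Let $\cA_d$ be spanned by $1$ and the $F_{i,d'}$ with $d'\le d$. This is the filtration by the order of pole along $S$. Put
\[
\mathcal{R}=\bigoplus_{d\ge0}\cA_d\,\tau^d,\qquad\overline{\mathcal{X}}=\Proj\mathcal{R}.
\]
The algebra $\mathcal{R}$ is generated by $\tau$ and the $F_{i,d}\tau^d$ with $d\le\alpha_i$. So $\overline{\mathcal{X}}$ is proper over $\Delta\times\Delta'$. Its fibers over $\Delta'$ are the contracted surfaces of Step~1, and $\mathcal{X}$ is the complement of $\{\tau=0\}$.

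In $\mathcal{R}/(\tau)$, the product of basis elements with different indices $i$ is zero. For a fixed $i$, they multiply as the monomials $\xi^{-\lfloor dq_i\rfloor}y^d$ do, where $\xi=x-x_i(t)$. Inverting $F_{i,\alpha_i}$ therefore gives the algebra spanned by the monomials $\xi^ay^d$ with $a,d\in\mathbb{Z}$ and $a+dq_i\ge0$. These exponents form a monoid isomorphic to $\mathbb{Z}\oplus\mathbb{Z}_{\ge0}$. So $\Spec\mathcal{R}/(\tau)$ is smooth over $\Delta'$ away from its zero section.

Since $\tau$ is not a zero divisor, $\Spec\mathcal{R}$ is smooth over $\Delta'$ along this locus as well. Dividing by $\mathbb{C}^*$, we see that near $\{\tau=0\}$ the space $\overline{\mathcal{X}}$ is an orbifold, $\{\tau=0\}$ is a suborbifold, and both are submersive over $\Delta'$. Over a neighborhood of $\partial\Delta$ the family is a $\CP^1$-bundle with disjoint sections.

By Ehresmann's theorem for orbifolds, the family of pairs is differentiably trivial outside a Milnor ball. On the central fiber, the region between the Milnor ball and the boundary of the exterior is a collar. Hence the exterior of $(Z_t,D)$ is the Milnor fiber with a collar attached. By Propositions~\ref{prop:Z} and~\ref{prop:family}, it is diffeomorphic to $W$.
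\end{proof}

\begin{remark}\label{rem:boundary}
If $n=3$, the diffeomorphism respects, up to isotopy, the identifications of the two boundaries with $L$. Indeed, the boundary of each exterior in the proof is the union of its part over $\partial\Delta$ and three solid tori, one for each $S_i\cup T_i$. The three sections trivialize the $\CP^1$-bundle over $\partial\Delta$, and all our identifications respect this trivialization. A diffeomorphism of a solid torus that is the identity on the boundary is isotopic to the identity.
\end{remark}

The base of the versal deformation of $(X,0)$ has finitely many components, and the contact link depends only on $\Gamma$. So we obtain:

\begin{corollary}
Let $(X,0)$ be as in Theorem~\ref{thm:main}. Its minimal symplectic fillings and its Milnor fibers form the same finite set of diffeomorphism types, and this set depends only on $\Gamma$.
\end{corollary}

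\section{Applications}
\label{sec:applications}

\subsection{Arbitrary bridges}

Suppose now that $\Gamma$ has four ends and a bridge $v_0,\dotsc,v_k$ with arbitrary weights, and that the two arms at $v_k$ consist of $(-2)$-curves. Each of these two arms carries exactly one leaf of $\widehat\Gamma$. Call these leaves $C_1$, $C_2$, and let $\ell_i$ be the distance from $C_i$ to $v_k$. The leaves attached to $v_0,\dotsc,v_k$ are the \emph{bridge leaves}. Their number is
\begin{equation}\label{eq:r}
r=\sum_{j=0}^k(b_{v_j}-3)+k-1 .
\end{equation}

Represent a minimal filling $W$ by a factorization as in Proposition~\ref{prop:planar}. Cap off all boundary components of the page but two. This shows that the number of vanishing cycles separating two leaves equals their distance in $\widehat\Gamma$. So the number separating a leaf $A$ from both $B$ and $C$ is
\begin{equation}\label{eq:tripod}
\tfrac12\bigl(\dist(A,B)+\dist(A,C)-\dist(B,C)\bigr),
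\end{equation}
which is the distance from $A$ to the path joining $B$ and $C$.

\begin{lemma}\label{lem:dichotomy}
If $r\ge1$, then one of the following holds.
\begin{enumerate}[(a)]
\item For some $i$, at least $\ell_i-1$ vanishing cycles are parallel to the boundary component $C_i$.
\item We have $r\le k+3$. If each of the four arms is a single $(-2)$-curve, then also $2c_1(W)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take as root a bridge leaf that is nearest to $v_k$, and regard it as the outer boundary of the page. By \eqref{eq:tripod}, exactly $\ell_1$ cycles enclose $C_1$ but not $C_2$. Call them $C_1$-cycles, and define $C_2$-cycles likewise.

Let $A$ be a leaf other than $C_1$, $C_2$ and the root. By \eqref{eq:tripod}, exactly one cycle encloses $A$ and $C_1$, and exactly one encloses $A$ and $C_2$. If these differ, then $A$ determines a pair consisting of a $C_1$-cycle and a $C_2$-cycle. A $C_i$-cycle that occurs in no pair is parallel to $C_i$. If any two pairs share a cycle, then all pairs share their $C_1$-cycle or all share their $C_2$-cycle, and (a) holds.

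Otherwise there are leaves $A_1$, $A_2$ whose pairs are disjoint. The four cycles in these pairs cut out the four subsets $\{A_i,C_j\}$ of $Q=\{A_1,A_2,C_1,C_2\}$. So at least two cycles separate $A_1$ from both $A_2$ and $C_1$, and at least two separate $A_2$ from both $A_1$ and $C_1$. By \eqref{eq:tripod}, the paths from $C_1$ to $A_1$ and to $A_2$ both continue inside $\Gamma$ after they diverge. Hence they diverge at $v_0$.

Let $B$ be a bridge leaf. For each pair $(i,j)$, exactly one cycle separates $B$ from both $A_i$ and $C_j$. Each cycle that splits $Q$ into two sets of the form $\{A_i,C_j\}$ accounts for one of these four separations. So our four cycles are the only ones of this kind, and they account for all four. In particular, a cycle with at least three elements of $Q$ on one side has every bridge leaf on that side. Moreover,
\[
\dist(A_1,C_1)+\dist(A_2,C_2)-\dist(A_1,A_2)-\dist(C_1,C_2)=2k,
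\]
so exactly $k+2$ cycles separate $\{A_1,A_2\}$ from $\{C_1,C_2\}$. Altogether, $k+6$ cycles split $Q$ into two pairs.

Consider only the $r+4$ leaves that are bridge leaves or lie in $Q$. Each of the other cycles either separates none of these leaves or splits off a single element of $Q$. Therefore the $k+6$ cycles realize the distances of the tree obtained from the bridge and its leaves by joining each element of $Q$ to its node by a path of length two.

Let $I$ be the $(r+3)\times(k+6)$ matrix recording which of these leaves, other than the root, are enclosed by which of the $k+6$ cycles. The matrix $II^{T}$ is determined by the distances. So it equals the corresponding matrix for the edges of that tree, which is positive definite because every leaf has its own edge. Hence $r+3\le k+6$.

Finally, suppose that each arm is a single $(-2)$-curve. Then the tree just described is $\widehat\Gamma$, so there are no cycles besides these $k+6$. Each of them encloses exactly two elements of $Q$. Trivialize the tangent bundle of the page by its embedding in the plane. Then $c_1(W)$ is represented by the cocycle whose value on each $2$-handle is the rotation number $1$ of its counterclockwise vanishing cycle; see Ghiggini--Golla--Plamenevskaya~\cite{GGP}. Twice this cocycle is the coboundary of the $1$-cochain that equals $1$ on the holes in $Q$ and $0$ on the others. So $2c_1(W)=0$.
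\end{proof}

\begin{theorem}\label{thm:bridge}
Let $(X,0)$ be as above, and let $W$ be a minimal symplectic filling. Assume either that $\sum_{j=0}^k(b_{v_j}-3)\ge5$, or that each of the four arms is a single $(-2)$-curve and $2c_1(W)\neq0$. Then $W$ is diffeomorphic to a Milnor fiber of $(X,0)$.
\end{theorem}

\begin{proof}
If $r=0$, then Theorem~\ref{thm:main} applies. Otherwise, by \eqref{eq:r}, either assumption excludes case (b) of Lemma~\ref{lem:dichotomy}. So we may assume that $\ell_1-1$ vanishing cycles are parallel to $C_1$.

Delete these cycles, and lower the decoration of the branch $C_1$ by $\ell_1-1$. The same plane curve germ now defines a singularity $(X',0)$ whose graph is $\Gamma$ with one arm removed. This graph is a star with three arms. The shortened factorization defines a minimal filling $W'$ of $(X',0)$. The manifold $W$ is obtained from $W'$ by attaching $\ell_1-1$ Lefschetz handles along curves parallel to the binding component $C_1$.

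By Theorem~\ref{thm:main} and Remark~\ref{rem:boundary}, $W'$ is diffeomorphic to a Milnor fiber $M'$ of $(X',0)$, compatibly with the boundaries. By Proposition~\ref{prop:planar}, $M'$ comes from a picture deformation. Add $\ell_1-1$ marked points that lie only on the branch $C_1$. This gives a picture deformation for $(X,0)$, and its Milnor fiber is obtained from $M'$ by attaching the same handles. So it is diffeomorphic to $W$.
\end{proof}

\subsection{Log canonical singularities}

The graph of a rational log canonical surface singularity is a chain, a star with three or four arms, or a graph with two nodes whose four arms are single $(-2)$-curves; see Kawamata~\cite[\S9]{Kawamata}. Theorems~\ref{thm:main} and~\ref{thm:bridge} therefore give:

\begin{corollary}\label{cor:lc}
Let $(X,0)$ be a rational log canonical surface singularity with reduced fundamental cycle, and let $W$ be a minimal symplectic filling. Then $W$ is diffeomorphic to a Milnor fiber of $(X,0)$, except possibly when all of the following hold:
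\begin{enumerate}
\item $\Gamma$ has two nodes, and $b_{v_j}\ge3$ for some $0<j<k$;
\item $\sum_{j=0}^k(b_{v_j}-3)\le4$;
\item $2c_1(W)=0$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:open}
We do not know whether an exception actually occurs in Corollary~\ref{cor:lc}, or whether Theorem~\ref{thm:main} holds for every bridge. The condition on the bridge is used only in Proposition~\ref{prop:Y}, to place $\Gamma$ in a fiber with just four sections. Any other bridge requires more horizontal curves. The cross-ratio is then replaced by a map to a moduli space of higher dimension, to which the argument of Section~\ref{sec:cross} does not apply.
\end{remark}

\end{document}
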